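\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\floatname{algorithm}{Protocol}
\newcommand{\co}{\mathcal{O}}
\newcommand{\var}[1]{\mathit{#1}}

\title{Passively Mobile Machines that Simulate Nondeterministic Space without Global Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Passively Mobile Machines without Global Resets}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chatzigiannakis, Michail, Nikolaou, Pavlogiannis and Spirakis that $n$ anonymous \emph{passively mobile machines}, each with $\co(\log n)$ memory, stably compute exactly the symmetric predicates in $NSPACE(n\log n)$. The proof yields $PMSPACE(f(n))=SNSPACE(nf(n))$ for every nondecreasing space-constructible $f(n)=\Omega(\log n)$. The original argument spreads estimates of the population size and reinitializes an agent whenever its estimate changes. We show that \emph{no information about the size has to be spread and no tape has to be erased}. If one bit is added to the usual rule for assigning ids, the interaction that completes the assignment also leaves a unique, freshly started leader whose id is $n$. This leader uses the population as uninitialized memory and ignores the stored value of every cell that it has not yet visited. Restarting the simulated machine is then one assignment inside one agent. We also show that the equality fails if no regularity is required of $f$.
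\end{abstract}

\section{Introduction}

The \emph{Population Protocol} model of Angluin \emph{et al.} \cite{AADFP06} describes sensor networks whose anonymous finite-state devices meet in pairs, in an order they cannot influence. Such populations compute only semilinear predicates \cite{AAER07}. Chatzigiannakis \emph{et al.} \cite{CMNPS11} replaced the automata by Turing Machines (TMs) and obtained the \emph{PM} model, for Passively mobile Machines. Their main theorem says that logarithmic memory per agent lets the population act as one nondeterministic TM that owns all of this memory.

The hard direction is the simulation of the TM. The agents cannot tell whether everybody has taken part yet. Simulations therefore start too early, in several places at once, and overwrite each other's data. The remedy in \cite{CMNPS11} is a layer that assigns ids, propagates the largest size estimate, reinitializes outdated agents and keeps them from computing with the others. One proves that this layer passes a fair execution on to the protocol above it. A deterministic TM is simulated on top of it, and the simulation is then extended to nondeterministic TMs, with a further reinitiation after every rejecting branch.

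In this work, we leave the damage done by early simulations where it is. We only make sure that one last simulation starts after all the others have stopped, and that it never reads what they wrote.

\subsection{Other Previous Work}

Guerraoui and Ruppert \cite{GR09} obtained the symmetric part of $NSPACE(n\log n)$ for agents that are given unique ids. Later characterizations of related models also reset the population. Bournez \emph{et al.} \cite{BCR18} design a reset protocol for agents with shared ids. Czerner \emph{et al.} \cite{CFG25}, who treat smaller memories, use a cleanup phase that loops over all agents. Blondin \emph{et al.} \cite{BCCGMV26} pass a reset along a line of ordered agents. Amir \emph{et al.} \cite{AADES20} extend the theorem of \cite{CMNPS11} to messages of constant size, using resets and the theorem itself. We know of no earlier proof of the theorem that does without resetting the population.

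Most of our ingredients are borrowed. From \cite{CMNPS11} we keep the rule that increments one of two equal ids (compare also Cai \emph{et al.} \cite{CIW12}), the cyclic distribution of tape cells, and the idea of retrying until the machine accepts. A leader that uses the other agents as storage goes back to \cite{AADFP06}. Reading an agent's role in an interaction as a coin is common practice, see e.g. \cite{SS21}. Marking how much of an array has been initialized is programming folklore. Closest to our use of it, G\k{a}sieniec \emph{et al.} \cite{GGS26} require their simulated RAM programs to write each working register before reading it, so that a restart does not depend on old contents. The upper bound is the standard argument of \cite{AADFP06,CMNPS11}, phrased as in \cite{BCCGMV26}. Our contribution is Lemma \ref{lem:ids}, together with the observation that it makes all resetting of other agents unnecessary.

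\section{Our Results - Roadmap}

Sections \ref{sec:mod} and \ref{sec:pred} recall the model and its complexity classes. In Section \ref{sec:ids} we prove, from a single invariant, that the ids, a unique leader and that leader's knowledge of $n$ all become correct in the same interaction (Lemma \ref{lem:ids}). Section \ref{sec:main} gives the upper bound (Theorem \ref{the:up}) and the simulation (Theorem \ref{the:low}), and hence the characterization (Theorem \ref{the:main}). Protocol \ref{prot:s} is the entire construction. It needs no intermediate model with ids, no composition of protocols and no separate deterministic case. Apart from routine facts about TMs, the only result quoted in the proof is the Immerman--Szelepcs\'enyi theorem, which we use for the upper bound as \cite{CMNPS11} does. Section \ref{sec:hyp} explains the hypotheses on the space bound, and Section \ref{sec:conc} concludes.

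\section{The Model} \label{sec:mod}

We use the model of \cite{CMNPS11} on complete communication graphs. A \emph{PM protocol} is run by $n$ identical agents. Each is a deterministic TM with a finite state set $Q$ and four tapes, for work, output, incoming messages and outgoing messages. An agent is either \emph{busy} or \emph{ready}. On input $x\in X^n$, where $X$ is a finite alphabet, all agents start busy in the same state, the $i$-th one with the $i$-th symbol of $x$ on its working tape. There are two kinds of steps.
\begin{itemize}
\item A busy agent makes one move of its TM, which may make it ready.
\item An ordered pair of distinct agents, the \emph{initiator} and the \emph{responder}, has an \emph{encounter}. If both are ready, their states are updated by a function $\gamma:Q^2\to Q^2$, each receives the other's outgoing message, and both become busy. Otherwise the encounter has no effect.
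\end{itemize}

A \emph{configuration} describes all agents completely, and an \emph{execution} is a sequence of configurations linked by steps. A \emph{computation} is an infinite execution from the initial configuration that is \emph{fair}: every successor of a configuration occurring infinitely often also occurs infinitely often. A protocol \emph{uses $\co(f(n))$ space} if this bounds every tape in every configuration reachable on an input of length $n$. Only finitely many configurations are then reachable on each input.

We assume $n\geq 2$. The finitely many shorter inputs do not affect membership in a space class, and our protocol gives a lone agent the correct output anyway.

\section{Stably Computable Predicates} \label{sec:pred}

A configuration is \emph{$b$-stable} if all agents output $b$ in it and in every configuration reachable from it. A protocol \emph{stably computes} $p:X^*\to\{0,1\}$ if every computation on every input $x$ contains a $p(x)$-stable configuration. The predicate $p$ is \emph{symmetric} if its value does not depend on the order of the input symbols.

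\begin{definition}
$PMSPACE(f(n))$ consists of the predicates stably computed by PM protocols in $\co(f(n))$ space, and $PLM=PMSPACE(\log n)$. The class $SNSPACE(s(n))$ consists of the symmetric predicates decided by nondeterministic TMs in $\co(s(n))$ space.
\end{definition}

\begin{definition}
A function $f(n)=\Omega(\log n)$ with positive integer values is \emph{proper} if it is nondecreasing and space-constructible, that is, $f(m)$ can be computed from $m$ in $\co(f(m))$ space.
\end{definition}

We read $\log n$ as $\lceil\log_2(n+1)\rceil$, which is proper.

As usual, we describe a protocol by its effect on the agents' variables. Each agent holds a \emph{record}, which is initially determined by its input symbol and includes a bit $\var{out}$. A \emph{meeting} of an ordered pair of agents updates their two records according to a fixed \emph{rule}. The following routine lemma is our only use of fairness in the simulation.

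\begin{lemma} \label{lem:rule}
Suppose that, with $n$ agents, all records that arise can be stored, and the rule evaluated on them, in $\co(f(n))$ space. Suppose also that, on every input $x$, every finite sequence of meetings can be extended so that all $\var{out}$ bits equal $p(x)$ and no further meetings can change them. Then $p\in PMSPACE(f(n))$.
\end{lemma}
\begin{proof}
A ready agent keeps its record as its outgoing message and $\var{out}$ on its output tape. The function $\gamma$ tells the two agents of an encounter their roles. Both evaluate the rule, and each stores its own new record, rewrites its output only if $\var{out}$ has changed, and becomes ready. This takes $\co(f(n))$ space.

From any reachable configuration, let all busy agents finish. The records are now those that the rule produces along the effective encounters so far. Carry out the extension given by the hypothesis, letting the two agents finish after each meeting. This leads to a $p(x)$-stable configuration. Since finitely many configurations are reachable, every computation visits one of them infinitely often. By fairness it visits all configurations reachable from that one, including a $p(x)$-stable one.
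\qed
\end{proof}

\section{Assigning Unique IDs and a Leader at the Same Moment} \label{sec:ids}

Every agent has an integer $\var{id}$ and is either a \emph{leader} or a \emph{follower}. Initially all agents are leaders with id $1$. A meeting of two agents with equal ids is a \emph{collision}. Ids and leadership change only in collisions, as follows.
\begin{quote}
\emph{The initiator increments its id and becomes a leader. The responder keeps its id and becomes a follower.}
\end{quote}
This applies regardless of what the two agents were before, so a follower may become a leader again.

\begin{lemma} \label{lem:ids}
(i) No id exceeds $n$. (ii) Every finite sequence of meetings can be extended so that some agent has id $n$. (iii) From the collision that creates id $n$ onwards, the ids are $1,\ldots,n$, no collision occurs, and the agent with id $n$ is the only leader.
\end{lemma}
\begin{proof}
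A collision at id $i$ involves only agents with id $i$ and leaves a follower with id $i$. So after the first such collision, there is always a follower with id $i$. An agent reaches id $m$ only through collisions at $1,\ldots,m-1$. Hence:
\begin{quote}
\emph{If some agent has id $m$, then each of $1,\ldots,m-1$ is the id of a follower.}
\end{quote}
This gives (i). For $m=n$ these followers are all the other agents, which gives (iii). As long as id $n$ is absent, two of the $n$ agents share an id and can be made to collide. Each collision increases the sum of the ids, which is bounded by (i), and (ii) follows.
\qed
\end{proof}

No agent can recognize the last collision, and none has to. Every new leader will simply act as if its id were the population size.

\section{Exploring $PMSPACE(f(n))$} \label{sec:main}

\subsection{An upper bound}

We use the Immerman--Szelepcs\'enyi theorem \cite{Im88,Sz88} in this form: \emph{the complement of a language in nondeterministic linear space is in nondeterministic linear space}.

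\begin{theorem} \label{the:up}
If $f$ is proper, then $PMSPACE(f(n))\subseteq SNSPACE(nf(n))$.
\end{theorem}
\begin{proof}
Let a protocol stably compute $p$ with at most $s=cf(n)$ cells per tape. Every finite execution from the initial configuration extends to a computation: walk to a bottom strongly connected component of the finite graph of reachable configurations, and keep touring all of it. A computation cannot contain both a $0$-stable and a $1$-stable configuration. Therefore $p(x)=1$ if and only if a $1$-stable configuration is reachable on input $x$. This condition is invariant under permuting the agents, so $p$ is symmetric.

Write configurations as strings of length $\co(ns)$, with each tape padded to $s$ cells. Consider the strings from which, within these cells, one can reach a configuration with an output other than $1$. They are recognized in nondeterministic linear space by guessing steps, hence so is their complement. To decide $p(x)$, guess an execution on $x$ step by step, storing only the current configuration, and verify that the last one lies in this complement. Step counters of $\co(ns)$ bits make all branches halt. The space used is $\co(nf(n))$.
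\qed
\end{proof}

Some complementation argument is unavoidable here. Since a protocol's output can be negated, the characterization itself implies that $SNSPACE(nf(n))$ is closed under complement.

\subsection{A lower bound}

Let $f$ be proper and $p\in SNSPACE(nf(n))$. Since $nf(n)\geq n$, we may take a nondeterministic decider $\mathcal{N}$ for $p$ in the following standard form. It has one tape, with cells $0,1,2,\ldots$, which initially holds the input followed by blanks $\sqcup$. It starts at cell $0$ in a nonhalting state $q_0$. In a nonhalting state $q$, reading $a$, it chooses $b\in\{0,1\}$ and applies $\Delta_b(q,a)=(q',a',d)$, that is, it enters $q'$, writes $a'$ and moves by $d\in\{-1,0,1\}$. On inputs of length $n$, every branch halts in $q_{acc}$ or $q_{rej}$ and visits only cells $j$ with $0\leq j<ng(n)$, where $g=cf$ for a positive integer $c$.

Besides its id and its leader bit, an agent holds:
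\begin{itemize}
\item its input symbol $\var{in}$, which never changes, and the bit $\var{out}$, initially $p(\var{in})$;
\item an array $\var{mem}[0],\var{mem}[1],\ldots$ of tape symbols, initially blank and stored only up to the last entry written;
\item a triple $\var{ctl}=(q,j,h)$, initially $(q_0,0,0)$, which only leaders use.
\end{itemize}
Here $q$ is the state of $\mathcal{N}$, $j$ is the head position, and $h$ is the number of cells written in the current attempt. A leader with id $m$ looks for cell $j$ in entry $\lfloor j/m\rfloor$ of an agent with id $(j\bmod m)+1$. If $j\geq h$, it disregards that entry and takes the initial content of the cell instead.

\begin{algorithm}[H]
\caption{A meeting of initiator $u$ and responder $v$} \label{prot:s}
\begin{algorithmic}[1]
\IF{$\var{id}_u=\var{id}_v$}
  \STATE $\var{id}_u\leftarrow\var{id}_u+1$; $u$ becomes a leader and $v$ a follower
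  \STATE $\var{ctl}_u\leftarrow(q_0,0,0)$ \label{l:birth}
\ELSIF{exactly one of $u,v$ is a leader, say $\ell$,}
  \STATE let $m=\var{id}_\ell$ and $(q,j,h)=\var{ctl}_\ell$; let $b=0$ if $\ell=u$ and $b=1$ if $\ell=v$
  \STATE set $\var{out}_u$ and $\var{out}_v$ to $1$ if $q=q_{acc}$, and to $0$ otherwise \label{l:out}
  \IF{$q\neq q_{acc}$ and some $w\in\{u,v\}$ has id $(j\bmod m)+1$} \label{l:test}
    \STATE let $a$ be $\var{mem}_w[\lfloor j/m\rfloor]$ if $j<h$, \ $\var{in}_w$ if $h\leq j<m$, \ and $\sqcup$ otherwise \label{l:read}
    \STATE let $(q',a',d)=\Delta_b(q,a)$; \ $\var{mem}_w[\lfloor j/m\rfloor]\leftarrow a'$ \label{l:write}
    \IF{$q'\neq q_{rej}$ and $0\leq j+d<mg(m)$} \label{l:range}
      \STATE $\var{ctl}_\ell\leftarrow(q',\,j+d,\,\max(h,j+1))$ \label{l:move}
    \ELSE
      \STATE $\var{ctl}_\ell\leftarrow(q_0,0,0)$ \label{l:retry}
    \ENDIF
  \ENDIF
\ENDIF
\end{algorithmic}
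\end{algorithm}

Lemma \ref{lem:ids} applies to this protocol. Before id $n$ appears, leaders may read each other's symbols and act in ways that $\mathcal{N}$ never would. All we need to know about that period is that it respects the space bound.

\begin{lemma} \label{lem:space}
Protocol \ref{prot:s} uses $\co(f(n))$ space under every sequence of meetings.
\end{lemma}
\begin{proof}
By lines \ref{l:birth} and \ref{l:range}, a leader with id $m$ always has $0\leq j<mg(m)$ and $h\leq mg(m)$. As $m\leq n$, only array entries with index below $g(m)\leq g(n)$ are used, and all integers have $\co(\log(ng(n)))=\co(f(n))$ bits. The arithmetic and the evaluation of $g(m)$ fit in the same space.
\qed
\end{proof}

Now suppose that id $n$ has appeared. Let $u_k$ be the agent with id $(k\bmod n)+1$. Let $y_k$ be the input symbol of $u_k$ for $0\leq k<n$, and let $y_k=\sqcup$ for $k\geq n$. The word $y=y_0\cdots y_{n-1}$ is a permutation of the input $x$, so $p(y)=p(x)$. Denote by $K_0$ the initial configuration of $\mathcal{N}$ on $y$. If the unique leader has $\var{ctl}=(q,j,h)$, the population \emph{represents} the configuration $K$ of $\mathcal{N}$ with state $q$ and head position $j$ whose cell $k$ contains
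\[
\begin{cases}
\var{mem}_{u_k}[\lfloor k/n\rfloor] & \text{if } k<h,\\
y_k & \text{if } k\geq h.
\end{cases}
\]
By \emph{move $b$} we mean replacing $K$ by its successor under $\Delta_b$, or by $K_0$ if that successor is rejecting.

\begin{lemma} \label{lem:sim}
(i) When id $n$ appears, $K=K_0$. (ii) A later meeting performs move $b$ if it passes the test in line \ref{l:test}, and otherwise leaves $K$ unchanged. (iii) If $K$ is not accepting, each of the two moves is performed by some meeting.
\end{lemma}
\begin{proof}
Whenever $\var{ctl}=(q_0,0,0)$ we have $K=K_0$, \emph{whatever the arrays contain}. So (i) follows from line \ref{l:birth}.

For (ii), recall that there are no more collisions and that the only leader has $m=n$. Hence only meetings that pass line \ref{l:test} can affect $K$. Assume inductively that $\mathcal{N}$ can reach $K$ from $K_0$ and that $j\leq h$. Line \ref{l:read} reads cell $j$ of $K$, so line \ref{l:write} computes a genuine transition of $\mathcal{N}$ on $y$. In particular $0\leq j+d<ng(n)$. If $q'=q_{rej}$, line \ref{l:retry} gives $K=K_0$. Otherwise line \ref{l:move} sets the new state and head position, and the new value of $h$ is at least $j+1$. Thus cell $j$ now contains $a'$, and $j\leq h$ is preserved. No other cell changes, because distinct cells use distinct array entries and $h$ can only grow from $j$ to $j+1$.

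For (iii), let the leader meet $u_j$, or any follower if it is $u_j$ itself. The two orders of this pair give the two values of $b$.
\qed
\end{proof}

\begin{theorem} \label{the:low}
If $f$ is proper, then $SNSPACE(nf(n))\subseteq PMSPACE(f(n))$.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:rule}, whose space condition is Lemma \ref{lem:space}. Take any finite sequence of meetings and extend it, by Lemma \ref{lem:ids}, until id $n$ is present. By Lemma \ref{lem:sim}, from then on $K$ always lies on a branch of $\mathcal{N}$ on $y$, and we can choose its moves.
\begin{enumerate}
\item If $p(x)=0$, no branch accepts, so $K$ is never accepting.
\item If $p(x)=1$, perform moves until $K$ is accepting or equals $K_0$. This happens because every branch halts. In the second case, continue with the moves of an accepting branch. Now $K$ is accepting, and by line \ref{l:test} it never changes again.
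\end{enumerate}
In both cases line \ref{l:out}, the only line that changes outputs, can write nothing but $p(x)$ from now on. Let the leader meet each follower once. Then all $\var{out}$ bits equal $p(x)$ and no further meetings can change them.
\qed
\end{proof}

Theorems \ref{the:up} and \ref{the:low} together give the characterization.

\begin{theorem}[Chatzigiannakis et al. \cite{CMNPS11}] \label{the:main}
$PLM=SNSPACE(n\log n)$. More generally, $PMSPACE(f(n))=SNSPACE(nf(n))$ for every proper $f$.
\end{theorem}

\subsection{The Hypotheses on the Space Bound} \label{sec:hyp}

This subsection is not needed for the proof above. The general equality is stated in \cite{CMNPS11} for $f(n)=\Omega(\log n)$, with no explicit regularity condition. Some such condition has to be understood.

\begin{proposition}
Let $f(n)=\log n$ for odd $n$ and $f(n)=n^3$ for even $n$. Then $PMSPACE(f(n))\neq SNSPACE(nf(n))$.
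\end{proposition}
\begin{proof}
An execution of $n$ agents can also take place among $n+1$ agents, one of which takes no step. So a protocol using $\co(f(n))$ space uses $\co(\log n)$ space for all $n$. By Theorem \ref{the:up} and Savitch's inclusion $NSPACE(n\log n)\subseteq SPACE(n^2\log^2n)$, its predicate is in $SPACE(n^3)$. The space hierarchy theorem gives a binary language $B$ that is decidable in space $\co(2^{4k})$, but not $\co(2^{3k})$, on words of length $k$ (see \cite{Pa94} for both results). Consider the unary words whose length $n$ has binary expansion $1z0$ with $z\in B$. All these lengths are even and $n=\Theta(2^{|z|})$. Hence this language is in $SNSPACE(nf(n))$ but not in $SPACE(n^3)$.
\qed
\end{proof}

The upper bound holds for every $f\geq 1$, because the TM can find $s$ by itself. Whether some head can be driven past cell $s$ is again a question in nondeterministic linear space about the padded initial configuration, so either answer can be guessed and verified. The TM tries $s=1,2,\ldots$ until the answer is no, which happens at some $s=\co(f(n))$.

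In the lower bound, constructibility serves only to confine the early, corrupted simulations (line \ref{l:range}). Such simulations also arise in the construction of \cite{CMNPS11}, whose space analysis concerns the final, undisturbed one. Monotonicity and constructibility are likewise assumed in \cite{CFG25}.

\section{Conclusions - Future Research Directions} \label{sec:conc}

The simulation rests on two facts. The agent that first reaches id $n$ has left a follower behind at every smaller id, so it is the only leader. A leader that remembers how far it has written does not need a clean tape. Together they replace both kinds of reinitiation in the original proof by the local assignment $\var{ctl}\leftarrow(q_0,0,0)$.

We leave two questions open. Does Theorem \ref{the:low} hold for nondecreasing bounds that are not space-constructible? Can the reset phases of \cite{BCR18,CFG25} be removed in a similar way, although their agents are too small to hold the number $n$?

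\end{document}
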